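# Optimal concentration of Lipschitz maps into ℓ^p-balls and other solid sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funano proved that 1-Lipschitz maps from a Lévy family into the unit ball of $\ell^p$ with the $\ell^q$-distance concentrate when $p<q$. We determine the optimal rate in this theorem. More generally, we determine the optimal rate, up to universal constants, for every solid subset of $\ell^q$. For the $\ell^p$-ball we also give a two-sided formula valid for each individual metric measure space. Finally, we characterize the solid subsets of arbitrary Banach lattices for which Funano's theorem holds.

## 1. Introduction

An *mm-space* $X=(X,d,\mu)$ is a complete separable metric space with a Borel probability measure. For a probability measure $\nu$ on a metric space $Y$, put
$$\operatorname{pd}_\kappa(\nu)=\inf\{\operatorname{diam}A: A\text{ Borel},\ \nu(A)\ge1-\kappa\}.$$
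Gromov's *observable diameter* $\operatorname{ObsDiam}_Y(X;-\kappa)$ is
$$D_Y(X;\kappa)=\sup\{\operatorname{pd}_\kappa(f_*\mu): f:X\to Y\text{ is 1-Lipschitz}\}.$$
A sequence $(X_n)$ is a *Lévy family* if $D_{\mathbb R}(X_n;\kappa)\to0$ for all $\kappa>0$. Call $Y$ a *Lévy screen* if $D_Y(X_n;\kappa)\to0$ for all Lévy families and all $\kappa>0$. The best possible quantitative form of this property is given by the modulus
$$\omega_Y(\delta,\kappa)=\sup\{D_Y(X;\kappa): D_{\mathbb R}(X;\kappa)\le\delta\}.$$

Throughout, $c,C$ are positive universal constants, $\asymp$ means equality up to such constants, and $1/\infty=0$. We write $\ell^q_k=(\mathbb R^k,\|\cdot\|_q)$. For $1\le p<q\le\infty$, we write $B_{p,q}$ for the unit ball of $\ell^p$ with the $\ell^q$-distance.

### Previous results

Funano [F1, Theorem 1.1] proved that $B_{p,q}$ is a Lévy screen, and showed that this fails when $q\le p$. His proof uses constructions of Gournay and Tsukamoto and an induction along subsequences. It states no rate. I know of no later improvement of this theorem.

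Other known results concern doubling screens [F2], finite-dimensional Hadamard manifolds [F3], and limits of varying screens [KN]. For $\ell^q_k$, the standard comparison for general $X$ is
$$D_{\ell^q_k}(X;k\kappa)\le k^{1/q}D_{\mathbb R}(X;\kappa)$$
(see [F1, §2] and [S, §2.3]). It loses a factor $k$ in the mass parameter.

### New results

A subset $K$ of a real Banach lattice is *solid* if $x\in K$ and $|y|\le|x|$ imply $y\in K$. An *atom* is an element $e>0$ with $[0,e]\subset\mathbb Re$. Let $\Sigma_k$ be the set of linear combinations of at most $k$ atoms. In $\ell^q$ these are the vectors with at most $k$ nonzero coordinates. For nonempty $K$, put
$$\sigma_k(K)=\sup_{x\in K}\operatorname{dist}(x,\Sigma_k)\in[0,\infty],\qquad k\ge0.$$

From now on
$$0<\kappa\le\tfrac14,\qquad L=\log(1/\kappa)>1,\qquad r=\max\{q,2\}.$$
Since $D_Y$ is monotone in $\kappa$, this range suffices for all statements about Lévy families. Define $\Gamma(0)=0$ and
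$$\Gamma(k)=\Big(1+\frac kL\Big)^{1/r}\Big(1+\frac{\min\{r,\log k\}}L\Big),\qquad k\ge1.$$

**Theorem A (optimal modulus).** *Let $1\le q\le\infty$ and $\delta>0$. For every nonempty solid $K\subset\ell^q$,*
$$\omega_K(\delta,\kappa)\asymp\inf_{k\ge0}\big\{\sigma_k(K)+\delta\,\Gamma(k)\big\}.$$
*The constants are independent of $K,q,\delta,\kappa$. The upper bound holds for every nonempty $K\subset\ell^q$.*

For example, the best constant $A$ in $D_{\ell^q_k}(X;\kappa)\le A\,D_{\mathbb R}(X;\kappa)$, with the same $\kappa$ on both sides, satisfies $A\asymp\Gamma(k)$. For Funano's screens we obtain the following.

**Corollary B (optimal rate in Funano's theorem).** *Let $1\le p<q\le\infty$ and $0<\delta\le1$. If $q<\infty$, then*
$$c\big(\delta+(\delta L^{-1/r})^\theta\big)\le\omega_{B_{p,q}}(\delta,\kappa)\le Cq\big(\delta+(\delta L^{-1/r})^\theta\big),$$
*where*
$$\theta=\begin{cases}1-\dfrac pq,&q\ge2,\\[2mm]\dfrac{2(q-p)}{pq+2(q-p)},&q\le2.\end{cases}$$
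*If $q=\infty$, then*
$$\omega_{B_{p,\infty}}(\delta,\kappa)\asymp\delta+\eta\log(e/\eta),\qquad \eta=\min\{1,p\delta/L\}.$$

In particular, for $q<\infty$ every mm-space satisfies
$$D_{B_{p,q}}(X;\kappa)\le Cq\,D_{\mathbb R}(X;\kappa)^\theta,$$
and $\theta$ cannot be increased.

The modulus describes the worst case. The next formula is sharp for each individual space.

**Theorem C.** *Let $1\le p<q\le\infty$ and $\alpha=1/p-1/q$. For every mm-space $X$,*
$$\tfrac14\Lambda\le D_{B_{p,q}}(X;\kappa)\le330\,\Lambda,\qquad\text{where }\Lambda=\sup_{k\ge1}\min\{k^{-\alpha},D_{\ell^q_k}(X;\kappa)\}.$$

**Theorem D (classification).** *A nonempty solid subset $K$ of a Banach lattice is a Lévy screen if and only if $\sigma_k(K)\to0$. The "if" part holds without solidity.*

Theorem D contains both Funano's positive result and the failure for $q\le p$. It also settles borderline cases:

- Let $(a_j)$ be nonnegative and nonincreasing, and let $x^*$ denote the decreasing rearrangement of $|x|$. The set $\{x\in\ell^q:x_j^*\le a_j\text{ for all }j\}$ is a Lévy screen exactly when $a\in\ell^q$ (for $q=\infty$, when $a\in c_0$).
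- For $1\le s<q<\infty$, the unit ball of the Lorentz space $\ell^{q,s}$ is not a Lévy screen in $\ell^q$. Indeed, it contains a fixed multiple of $n^{-1/q}1_{\{1,\dots,n\}}$ for every $n$.

Funano allows arbitrary finite measures. Our upper bounds cover these too, because they are uniform in $\kappa$: if the total mass is $m>\kappa$, normalize and use the level $\kappa/(4m)$.

### Methods and tools

The upper bounds have two steps.

First, concentration at a single mass level gives exponential concentration on a large subset. The maximal-set argument used here comes from the structure theory of asymptotic expanders [KLVZ, LŠZ].

Second, a random 1-Lipschitz map reduces the screen to finite dimension. This adapts the hashing of coordinates used in sketching algorithms. A nonlinear version for nonnegative sparse vectors appears in [SWZ].

We use the following known results.

**(T1)** (Latała–Nayar [LN, Theorem 1].) If $W$ is a random vector in a $k$-dimensional normed space and $u\ge2$, then
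$$(\mathbb E\|W\|^u)^{1/u}\le2\sqrt e\,\sqrt{1+k/u}\,\sup_{\|\phi\|_*\le1}(\mathbb E|\phi(W)|^u)^{1/u}.$$

**(T2)** (Maurey [M].) The standard Gaussian measure on $\mathbb R^k$ satisfies $\gamma(A)\gamma(B)\le\exp(-d_2(A,B)^2/4)$ for Borel sets $A,B$, where $d_2$ is the Euclidean distance. So does the uniform measure on $[0,1]^k$, which is a 1-Lipschitz image of $\gamma$.

**(T3)** (See [L, Chapters 3–5].) Let $\xi\in\mathbb R^k$ have independent standard exponential coordinates. If $g$ is 1-Lipschitz for $d_2$ and $a$ is a median of $g(\xi)$, then $\mathbb P(|g(\xi)-a|\ge t)\le Ce^{-ct}$.

**(T4)** ([KB].) A binomial variable with mean $a$ is at least $\lfloor a\rfloor$ with probability at least $1/2$.

Section 5 also uses a few classical facts, stated where they are needed.

## 2. From one mass level to all moments

Write $A^\delta=\{x:d(x,A)<\delta\}$.

**Lemma 1.** *Let $X$ be an mm-space and $\delta>D_{\mathbb R}(X;\kappa)$.*

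*(a) If $\mu(A)>\kappa$, then $\mu(A^\delta)\ge1-\kappa$.*

*(b) If $f$ is a 1-Lipschitz map on $X$ and some closed ball of radius $R$ has $f_*\mu$-measure greater than $\kappa$, then $\operatorname{pd}_\kappa(f_*\mu)\le2R+2\delta$.*

*(c) If any two Borel sets of measure at least $\kappa/2$ are at distance at most $s$, then $D_{\mathbb R}(X;\kappa)\le s$.*

*Proof.* (a) The function $d(\cdot,A)$ has oscillation less than $\delta$ on some set of measure at least $1-\kappa$. That set meets $A$, so it lies in $A^\delta$.

(b) Apply (a) to the preimage of the ball.

(c) Let $a\le b$ be quantiles of orders $\kappa/2$ and $1-\kappa/2$ of a 1-Lipschitz function $g$. Then $\mu(a\le g\le b)\ge1-\kappa$. The sets $\{g\le a\}$ and $\{g\ge b\}$ have measure at least $\kappa/2$, so $b-a\le s$. ∎

**Lemma 2.** *Let $\delta>D_{\mathbb R}(X;\kappa)$. There is a Borel set $Z$ with $\mu(Z)\ge1-\kappa$ such that, for all 1-Lipschitz $g:X\to\mathbb R$ and all $u\ge1$,*
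$$(\mathbb E_Z|g-\mathbb E_Zg|^u)^{1/u}\le2\delta(1+5u/L).$$
*Here $\mathbb E_Z$ is expectation for $\mu_Z=\mu(\,\cdot\mid Z)$.*

*Proof.* Put $M=1/(3\kappa)$. Let $\mathcal U$ be the family of Borel sets $U$ with
$$\mu(U)\le\kappa,\qquad\mu(U^\delta)\le M\mu(U).$$
It contains $\emptyset$ and is closed under increasing countable unions. Starting from $U_1=\emptyset$, choose $U_{n+1}\supset U_n$ in $\mathcal U$ with measure within $1/n$ of the supremum over all such choices. Then $U=\bigcup U_n$ belongs to $\mathcal U$ and has no superset of larger measure in $\mathcal U$.

Put $Z=X\setminus U$. We claim that
$$\mu(A^\delta\cap Z)\ge M\mu(A)\quad\text{for all Borel }A\subset Z\text{ with }\mu(A)\le\kappa.\tag{1}$$
If this fails for some $A$, then $\mu(A)>0$ and
$$\mu((A\cup U)^\delta)\le\mu(A^\delta\cap Z)+\mu(U^\delta)\le M\mu(A\cup U)\le\tfrac23<1-\kappa.$$
Lemma 1(a) forces $\mu(A\cup U)\le\kappa$. Hence $A\cup U\in\mathcal U$, contradicting the choice of $U$.

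Let $a$ be a $\mu$-median of $g$, and put $A_j=Z\cap\{g\ge a+j\delta\}$. Lemma 1(a), applied to $\{g\le a\}$, gives $\mu(A_1)\le\kappa$. Since $A_{j+1}^\delta\cap Z\subset A_j$, (1) gives $\mu(A_j)\le\kappa(3\kappa)^{j-1}$. The same argument applies to $-g$. Thus, for $j\ge1$,
$$\mu_Z(|g-a|\ge j\delta)\le\tfrac83\kappa(3\kappa)^{j-1}\le(3\kappa)^j\le e^{-jL/5}.$$
The last step uses $\kappa^4\le4^{-4}<3^{-5}$.

Consequently, under $\mu_Z$, the variable $|g-a|/\delta$ is stochastically dominated by $1+5\xi/L$, where $\xi$ is standard exponential. Since $(\mathbb E\xi^u)^{1/u}\le u$, we get $(\mathbb E_Z|g-a|^u)^{1/u}\le\delta(1+5u/L)$. Replacing $a$ by the mean costs at most a factor 2. ∎

**Proposition 3.** *For every mm-space $X$ and every $k\ge1$,*
$$D_{\ell^q_k}(X;\kappa)\le C\,\Gamma(k)\,D_{\mathbb R}(X;\kappa).$$

*Proof.* Take $\delta$ and $Z$ as in Lemma 2. Let $f:X\to\ell^q_k$ be 1-Lipschitz and put $W=f-\mathbb E_Zf$. For a set $S$ of coordinates, let $W_S$ be the restriction of $W$ to $S$. Lemma 2 and (T1) give
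$$(\mathbb E_Z\|W_S\|_q^u)^{1/u}\le C\delta\sqrt{1+|S|/u}\,(1+u/L),\qquad u\ge2.\tag{2}$$
We deduce that
$$\mathbb E_Z\|W\|_q\le C\delta\,\Gamma(k).\tag{3}$$

For $q\le2$, take $S=\{1,\dots,k\}$ and $u=2L$ in (2).

For $q>2$, put
$$s=\max\{2,\min\{q,\log k\}\},\qquad u=\max\{s,2L\}.$$
Partition the coordinates into $N\le\min\{k,1+k/L\}$ blocks, each of size at most $\lceil L\rceil\le u$. Since $s\le q$ and $s\le u$, summing (2) over the blocks gives
$$\mathbb E_Z\|W\|_q\le\Big(\sum_S\mathbb E_Z\|W_S\|_q^s\Big)^{1/s}\le C\delta N^{1/s}(1+s/L).$$
Either $s=q$, or $s\ge\log k$ and then $N^{1/s}\le e$. In both cases $N^{1/s}\le e(1+k/L)^{1/q}$. Also $s\le2+\min\{q,\log k\}$. This proves (3).

By Markov's inequality, a ball of radius $2C\delta\Gamma(k)$ has $f_*\mu$-measure at least $\mu(Z)/2\ge3/8>\kappa$. Apply Lemma 1(b) and let $\delta\downarrow D_{\mathbb R}(X;\kappa)$. ∎

## 3. Reduction to finite dimension

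**Proposition 4.** *For every nonempty $K\subset\ell^q$, every mm-space $X$ and every $k\ge1$,*
$$D_K(X;\kappa)\le20\,\sigma_k(K)+10\,D_{\ell^q_{16k}}(X;\kappa).$$

*Proof.* All norms are $\ell^q$-norms. We may assume the right side is finite. Put $m=16k$, and fix $\sigma>\sigma_k(K)$ and $D>D_{\ell^q_m}(X;\kappa)$.

Let $I=\mathbb N\times\{+,-\}$ and $Jx=(x^+,x^-)\in\ell^q(I)$. For real $a,b$ we have $|a-b|=|a^+-b^+|+|a^--b^-|$. Therefore
$$\tfrac12\|x-y\|\le\|Jx-Jy\|\le\|x-y\|.$$
Let $\pi:I\to\{1,\dots,m\}$ have independent uniform values, and define
$$T_\pi x=\big(\|(Jx)1_{\pi^{-1}(j)}\|\big)_{j=1}^m.$$
By the triangle inequality, $T_\pi:\ell^q\to\ell^q_m$ is 1-Lipschitz for every $\pi$.

Fix $x',y'\in\Sigma_k$. Let $S$ be the union of the supports of $Jx'$ and $Jy'$, so $|S|\le2k$. Call $i\in S$ *isolated* if no other element of $S$ has the same $\pi$-value. Each $i\in S$ fails to be isolated with probability at most $2k/m=1/8$. If $i$ is isolated, nonnegativity gives
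$$(T_\pi x'-T_\pi y')_{\pi(i)}=(Jx'-Jy')_i.$$
If $q<\infty$, Markov's inequality shows that, with probability at least $3/4$, the isolated indices carry at least half of $\|Jx'-Jy'\|^q$. If $q=\infty$, a fixed index attaining the norm is isolated with probability at least $7/8$. In both cases
$$\mathbb P\big(\|T_\pi x'-T_\pi y'\|\ge\tfrac14\|x'-y'\|\big)\ge\tfrac34.$$
Approximating $x,y\in K$ within $\sigma$ by elements of $\Sigma_k$, we obtain
$$\mathbb P\big(\|x-y\|\le4\|T_\pi x-T_\pi y\|+10\sigma\big)\ge\tfrac34.\tag{4}$$

Let $f:X\to K$ be 1-Lipschitz. For every $\pi$, the choice of $D$ gives
$$(\mu\otimes\mu)\{(a,b):\|T_\pi f(a)-T_\pi f(b)\|\le D\}\ge(1-\kappa)^2\ge\tfrac9{16}.$$
The map $(\pi,a)\mapsto T_\pi f(a)$ is jointly measurable, being defined by countable sums or suprema. By (4) and Fubini's theorem,
$$(\mu\otimes\mu)\{(a,b):\|f(a)-f(b)\|\le4D+10\sigma\}\ge\tfrac9{16}-\tfrac14>\kappa.$$
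So some ball of radius $4D+10\sigma$ has $f_*\mu$-measure greater than $\kappa$. Since $D>D_{\mathbb R}(X;\kappa)$, Lemma 1(b) gives $\operatorname{pd}_\kappa(f_*\mu)\le10D+20\sigma$. ∎

**Proof of the upper bound in Theorem A.** For $k\ge1$, combine Propositions 3 and 4 with $\Gamma(16k)\le16\Gamma(k)$. For $k=0$, use $\operatorname{diam}K\le2\sigma_0(K)$. ∎

We next recall Stechkin's classical estimate. With $\alpha=1/p-1/q\in(0,1]$,
$$\tfrac12(k+1)^{-\alpha}\le\sigma_k(B_{p,q})\le(k+1)^{-\alpha}.\tag{5}$$
For the upper bound, delete the $k$ largest coordinates. The remainder $z$ has $\|z\|_p\le1$ and $\|z\|_\infty\le(k+1)^{-1/p}$, so $\|z\|_q\le\|z\|_\infty^{1-p/q}\le(k+1)^{-\alpha}$. For the lower bound, take $2k+1$ coordinates equal to $(2k+1)^{-1/p}$.

**Proof of Theorem C.** *Upper bound.* Let $t>\Lambda$. If $t\ge1/16$, then $\operatorname{diam}B_{p,q}\le2\le32t$. Otherwise let $k\ge1$ be the largest integer with $(16k)^{-\alpha}>t$. The definition of $\Lambda$ gives $D_{\ell^q_{16k}}(X;\kappa)<t$. The maximality of $k$ and (5) give $\sigma_k(B_{p,q})\le16t$. Proposition 4 now gives $D_{B_{p,q}}(X;\kappa)\le330t$.

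*Lower bound.* Let $f:X\to\ell^q_k$ be 1-Lipschitz with $\Delta=\operatorname{pd}_\kappa(f_*\mu)>0$. Put $t=\frac14\min\{\Delta,k^{-\alpha}\}$ and $g=(t/\Delta)f$. Then $g$ is $\frac14$-Lipschitz and $\operatorname{pd}_\kappa(g_*\mu)=t$. After translating $g$, the ball $A$ of radius $2t$ about $0$ satisfies $g_*\mu(A)\ge1-\kappa$.

Let $P$ be the radial retraction of $\ell^q_k$ onto the closed ball of radius $4t$. It is 2-Lipschitz, and its range lies in $B_{p,q}$ by Hölder's inequality. So $P\circ g:X\to B_{p,q}$ is 1-Lipschitz.

Suppose a Borel set $S$ in the range of $P$ has diameter less than $t$ and $(P\circ g)_*\mu(S)\ge1-\kappa$. Then $S$ meets $A$, so it lies in the ball of radius $3t$. Hence $P^{-1}(S)=S$, contradicting $\operatorname{pd}_\kappa(g_*\mu)=t$. Thus $D_{B_{p,q}}(X;\kappa)\ge t$. Take the supremum over $f$ and $k$. ∎

## 4. Sharpness

**Lemma 5.** *If $K\subset\ell^q$ is solid and $\sigma_{k-1}(K)>t>0$, then $K$ contains an isometric copy of the cube $[0,a]^k\subset\ell^q_k$, where $a=t(2k)^{-1/q}$.*

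*Proof.* Choose $x\ge0$ in $K$ with $\operatorname{dist}(x,\Sigma_{k-1})>t$. We find disjoint sets $S_1,\dots,S_k$ with $\|x1_{S_j}\|_q\ge a$.

If at least $k$ coordinates of $x$ are at least $a$, take singletons. This always happens when $q=\infty$. Otherwise delete those coordinates. The remaining numbers $x_i^q$ are smaller than $a^q$ and have sum greater than $2ka^q$. Grouping them greedily produces $k$ disjoint blocks, each with sum in $[a^q,2a^q)$.

The vectors $v_j=x1_{S_j}/\|x1_{S_j}\|_q$ span $\ell^q_k$ isometrically. By solidity, $\sum s_jv_j\in K$ whenever $0\le s_j\le a$. ∎

**Lemma 6.** *There is a universal $C_0\ge2$ with the following property. For all $k,q,\kappa$, the cube $Q=[0,1]^k\subset\ell^q_k$ carries a probability measure $\nu$ such that*
$$\operatorname{pd}_\kappa(\nu)\ge\frac{k^{1/q}}{4e},\qquad D_{\mathbb R}((Q,\nu);\kappa)\le\frac{C_0k^{1/q}}{\Gamma(k)}.$$

*Proof.* Put $h=\min\{r,\log k\}$.

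*Case 1: $h\le2L$.* Here $\Gamma(k)\le6\max\{1,(k/L)^{1/r}\}$. Let $\nu$ be the uniform measure. A set of $\ell^q$-diameter less than $k^{1/q}/(4e)$ lies in an $\ell^1$-ball of radius $k/(4e)$. That ball has volume $(k/(2e))^k/k!\le2^{-k}<1-\kappa$. This proves the first inequality.

By (T2), sets $A,B$ of measure at least $\kappa/2$ satisfy $d_2(A,B)^2\le8\log(2/\kappa)\le12L$. For nonzero $z\in[-1,1]^k$ we have
$$\|z\|_q\le k^{1/q}\big(\|z\|_2^2/k\big)^{1/r}.$$
This is Hölder's inequality for $q\le2$, and follows from $|z_i|\le1$ for $q\ge2$. Lemma 1(c) and $\operatorname{diam}Q=k^{1/q}$ now give
$$D_{\mathbb R}((Q,\nu);\kappa)\le k^{1/q}\min\{1,(12L/k)^{1/r}\}\le Ck^{1/q}/\Gamma(k).$$

*Case 2: $h>2L$.* Here $q=r\ge h>2$ and $\Gamma(k)\le3k^{1/q}h/L$. Let $\xi$ be as in (T3), and let $\nu$ be the law of
$$V=\big(\min\{\xi_i/h,1\}\big)_{i=1}^k.$$
The map $\xi\mapsto V$ is $1/h$-Lipschitz from $\ell^2_k$ to $\ell^q_k$. By (T3), $D_{\mathbb R}((Q,\nu);\kappa)\le CL/h$, which proves the second inequality.

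Let $V'$ be an independent copy of $V$. The events $|V_i-V_i'|\ge\frac12$ are independent, with a common probability
$$\rho\ge2e^{-h}(1-e^{-h/2})\ge e^{-h}\ge1/k.$$
By (T4), with probability at least $1/2$, at least $\lfloor k\rho\rfloor\ge\max\{1,ke^{-h}/2\}$ of them occur. In that event, since $h\le q$,
$$\|V-V'\|_q\ge\tfrac12(ke^{-h}/2)^{1/q}\ge k^{1/q}/(4e).$$
A set of measure at least $1-\kappa$ contains both $V$ and $V'$ with probability at least $9/16>1/2$. Its diameter is therefore at least $k^{1/q}/(4e)$. ∎

**Proof of the lower bound in Theorem A.** Let
$$0<t<\inf_{k\ge0}\max\{\sigma_k(K),\delta\Gamma(k)\}.$$
If no such $t$ exists, there is nothing to prove. Since $\Gamma(k)\to\infty$, there is a least $k\ge1$ with $\delta\Gamma(k)>t$. Then $\delta\Gamma(k-1)\le t$, so $\sigma_{k-1}(K)>t$.

Let $X$ be the space of Lemma 6, scaled by $tk^{-1/q}/C_0$. It embeds isometrically in $K$ by Lemma 5. Hence
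$$D_{\mathbb R}(X;\kappa)\le t/\Gamma(k)<\delta,\qquad D_K(X;\kappa)\ge t/(4eC_0).$$
A maximum of two numbers is at least half their sum, so the theorem follows. ∎

**Proof of Corollary B.** We insert (5) into Theorem A. The term $k=0$ equals $1$, so it satisfies the claimed lower bounds. For $k\ge1$ we have $\sigma_k(B_{p,q})\asymp k^{-\alpha}$.

Let $q<\infty$ and $\tau=\delta L^{-1/r}\le1$. Then
$$\tfrac12(\delta+\tau k^{1/r})\le\delta\Gamma(k)\le2r(\delta+\tau k^{1/r}).$$
The decreasing function $k^{-\alpha}$ and the increasing function $\tau k^{1/r}$ agree at $k_0=\tau^{-r/(1+\alpha r)}\ge1$. Their common value is $\tau^{\alpha r/(1+\alpha r)}=\tau^\theta$. This gives the lower bound, and $k=\lceil k_0\rceil$ gives the upper bound.

Let $q=\infty$. With $t=k^{-1/p}\in(0,1]$, the $k$-th term is comparable to
$$\delta+t+(p\delta/L)\log(1/t)\ \ge\ \delta+t+\eta\log(1/t)\ \ge\ \delta+\eta\log(e/\eta).$$
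For the upper bound take $k=\lceil\eta^{-p}\rceil\le2\eta^{-p}$ if $\eta<1$, and $k=0$ if $\eta=1$. ∎

## 5. Proof of Theorem D

Let $K$ lie in the Banach lattice $F$. We use basic lattice theory from [MN]. Let $(e_i)_{i\in I}$ be the atoms of norm one. They are pairwise disjoint, and each spans a projection band. Write $x_ie_i$ for the band projection of $x$ onto $\mathbb Re_i$. For finite $S\subset I$, put $P_Sx=\sum_{i\in S}x_ie_i$. Both $P_S$ and $1-P_S$ are contractions that commute with taking absolute values. In particular,
$$\operatorname{dist}(x,\Sigma_k)=\inf_{|S|\le k}\|x-P_Sx\|=\operatorname{dist}(|x|,\Sigma_k).$$

### Sufficiency

Assume $\sigma_k(K)\to0$. The map $\Phi x=(x_i)_{i\in I}$ is a linear contraction into $\ell^\infty(I)$. It satisfies $\sigma_j(\Phi K)\le\sigma_j(K)$, and hence $\Phi K\subset c_0(I)$.

Given $x,y\in K$, let $S$ be the union of the supports of nearly best approximations to $x$ and $y$ from $\Sigma_k$. Splitting $x-y$ by $P_S$ gives
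$$\|x-y\|\le2k\|\Phi x-\Phi y\|_\infty+2\sigma_k(K).$$
If $f:X\to K$ is 1-Lipschitz, then $\Phi f(X)$ is a separable subset of $c_0(I)$, so it involves only countably many coordinates. The upper bound of Theorem A, with $q=\infty$, therefore gives
$$D_K(X;\kappa)\le2\sigma_k(K)+Ck\inf_j\{\sigma_j(K)+\Gamma(j)D_{\mathbb R}(X;\kappa)\}.$$
Along a Lévy family the infimum tends to zero. Letting $k\to\infty$ afterwards shows that $K$ is a Lévy screen.

### Necessity

Assume that $K$ is solid and that $\sigma_k(K)>\varepsilon>0$ for all $k$. We construct a Lévy family that does not concentrate in $K$.

Observe that a symmetric probability measure carried by vectors of norm at least $a$ has $\operatorname{pd}_{1/4}\ge2a$. Indeed, a set of measure greater than $1/2$ contains a pair $\pm v$ of such vectors.

We distinguish two cases according to the following condition.

> **(E)** For every $\eta>0$ there is an integer $N(\eta)\ge1$ such that $K$ contains no sum of $N(\eta)$ pairwise disjoint positive elements, each of norm at least $\eta$.

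**Case 1: (E) fails for some $\eta$.** For every $N$ there are disjoint positive $v_1,\dots,v_N$ of norm at least $\eta$ with $\sum v_j\in K$. If $\|\sum t_jv_j\|\le\eta$, then all $|t_j|\le1$, so $\sum t_jv_j\in K$. Thus $K$ contains the $\eta$-balls of subspaces of arbitrarily large dimension.

By Dvoretzky's theorem, for every $n$ there is a linear map $T$ from $\mathbb R^{n+1}$ into one of these subspaces with
$$\tfrac\eta2\|z\|_2\le\|Tz\|\le\eta\|z\|_2.$$
The unit spheres $S^n$, with uniform measure and $\eta$ times the Euclidean distance, form a Lévy family. The maps $T:S^n\to K$ are 1-Lipschitz, and their image measures have $\operatorname{pd}_{1/4}\ge\eta$. So $K$ is not a Lévy screen.

**Case 2: (E) holds.**

*Step 1. For every $t>0$ there are disjoint $y_1,\dots,y_m>0$ with $\|y_i\|\le t$ whose sum lies in $K$ and has norm $\varepsilon$.*

Choose $x\ge0$ in $K$ with $\operatorname{dist}(x,\Sigma_{N(t)})>\varepsilon$, and let $G$ be the closed ideal generated by $x$. By (E), disjoint sequences in $[0,x]$ tend to zero in norm. The same holds in $[0,w]$ for every positive $w\in G$. Indeed, $0\le v\le w$ implies
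$$v\le v\wedge Mx+(w-Mx)^+,$$
and $\|(w-Mx)^+\|\to0$ as $M\to\infty$.

A Banach lattice in which all order bounded disjoint positive sequences tend to zero is Dedekind complete and has order continuous norm [MN, Theorem 2.4.2]. This applies to $G$.

A *component* of $x$ is an element $z$ with $z\wedge(x-z)=0$. In a Dedekind complete lattice, a nonzero component that is not an atom splits into two nonzero disjoint components. So a nonzero component that dominates no atomic component splits into $N(t)$ nonzero disjoint components. By (E), one of these has norm less than $t$. Thus every nonzero component dominates a nonzero component that is an atom or has norm less than $t$.

Take a maximal disjoint family of components of this kind. By maximality its supremum is $x$. By order continuity its finite sums converge to $x$ in norm. Fewer than $N(t)$ members have norm at least $t$, and these are atoms. By the choice of $x$, some finite sum of the other members has norm greater than $\varepsilon$. Scaling this sum down completes Step 1.

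Let
$$X_t=\Big\{\sum_i s_iy_i:s\in\{-1,1\}^m\Big\}\subset K,$$
with the norm distance and the uniform measure. All its points have norm $\varepsilon$, so $D_K(X_t;1/4)\ge2\varepsilon$. It remains to prove that $D_{\mathbb R}(X_t;\kappa)\to0$ as $t\to0$.

Fix $\eta>0$ and put $N=N(\eta)$. For $A\subset\{1,\dots,m\}$, put $\varphi(A)=\|\sum_{i\in A}y_i\|$.

*Step 2. There is a measure $\lambda\le N\varphi$ on $\{1,\dots,m\}$ such that*
$$\lambda(A)\le\eta/N\quad\Longrightarrow\quad\varphi(A)\le2\eta.\tag{6}$$

This is a finite version of the Bartle–Dunford–Schwartz control measure argument [BDS]. For each $A$, a positive functional of norm one that norms $\sum_{i\in A}y_i$ defines a measure $\lambda_A\le\varphi$ with $\lambda_A(A)=\varphi(A)$. Choose sets $A_1,A_2,\dots$ successively, for as long as possible, such that
$$\varphi(A_j)>2\eta,\qquad\lambda_{A_i}(A_j)\le\eta/N\quad(i<j).$$
Suppose $N$ sets could be chosen. The sets $A_i'=A_i\setminus\bigcup_{i<j\le N}A_j$ would be disjoint, with $\varphi(A_i')\ge\lambda_{A_i}(A_i')>\eta$. This contradicts (E). So the process stops after $l<N$ steps, and $\lambda=\sum_{i\le l}\lambda_{A_i}$ satisfies (6).

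*Step 3. Concentration.* Identify $X_t$ with $\{-1,1\}^m$. The norm distance between $s$ and $s'$ is $2\varphi(\{i:s_i\ne s_i'\})$.

Suppose $U,V\subset X_t$ have measure at least $\kappa/2$ and distance greater than $4\eta$. Put
$$g(s)=\min_{s'\in U}\lambda(\{i:s_i\ne s_i'\}).$$
Then $g=0$ on $U$, and $g>\eta/N$ on $V$ by (6). Changing the $i$-th sign changes $g$ by at most $\lambda(\{i\})$. The Efron–Stein inequality bounds the variance by the sum of the squares of these increments, so
$$\Big(\frac{\kappa\eta}{2N}\Big)^2\le\operatorname{Var}g\le\sum_i\lambda(\{i\})^2\le(Nt)(N\varepsilon).$$
This is impossible for small $t$, since $N$ does not depend on $t$. By Lemma 1(c), $D_{\mathbb R}(X_t;\kappa)\le4\eta$ for all sufficiently small $t$.

As $\eta$ and $\kappa$ were arbitrary, $(X_{1/n})$ is a Lévy family. Hence $K$ is not a Lévy screen. ∎
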